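\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\lip}{\mathrm{Lip}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{\bf A short proof of dissipation in parabolic SPDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Khoshnevisan, Kim, Mueller, and Shiu proved that a stochastic heat equation on the circle dissipates when its noise coefficient is comparable to the solution: the spatial supremum and infimum both decay exponentially. We give a short proof of their three main theorems under the same hypotheses. The upper and lower bounds both come from one maximal inequality for a damped stochastic convolution. For the supremum we combine it with the square root of the total mass. For the infimum we combine it with the classical minimum principle. The proof needs no Markov property, comparison theorem, or prior knowledge of positivity.
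\end{abstract}

\section{Introduction, background, and main results}

Let $\T$ be the interval $[-1,1]$ with its endpoints identified, and let $\xi$ be a space-time white noise on $Q:=(0,\infty)\times\T$. We study the solution $u=u(t,x)$ of
\begin{equation}\label{SHE}
	\partial_t u=\partial_x^2u+\lambda\sigma(u)\xi,\qquad u(0,\cdot)=u_0,
\end{equation}
where $\lambda>0$ is the level of the noise. The function $u_0$ is non-random, measurable, and bounded, with $\underline u_0:=\inf_\T u_0>0$. The function $\sigma:\R\to\R$ is non-random and Lipschitz continuous, and there are constants $\lip_\sigma\ge{\rm L}_\sigma>0$ such that
\begin{equation}\label{cone}
	{\rm L}_\sigma|a|\le|\sigma(a)|\le\lip_\sigma|a|\qquad\text{for all }a\in\R.
\end{equation}

Equations of this type are intermittent, and their moments of order $k\ge2$ grow exponentially in time; see \cite{FK,KKMS}. Khoshnevisan, Kim, Mueller, and Shiu \cite{KKMS} showed that this growth comes from a very small part of the probability space, and that on the rest of it the solution dies out. The following are their three main theorems. In the first two, $\lambda$ is fixed.

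\begin{theorem}\label{th:moments}
There are constants $t_0\ge1$ and $c>0$, and events $\{B(t)\}_{t\ge t_0}$, with the following properties.
\begin{enumerate}
\item $\P(B(t))\ge1-c\e^{-ct}$ for all $t\ge t_0$.
\item For each $k\ge2$ there are $c_{1,k},c_{2,k}>0$ such that, for all $t\ge t_0$,
\[
	c_{2,k}\e^{-c_{1,k}t}\le\E\Big(\inf_{x\in\T}|u(t,x)|^k;\,B(t)\Big)
	\le\E\Big(\sup_{x\in\T}|u(t,x)|^k;\,B(t)\Big)\le c_{1,k}\e^{-c_{2,k}t}.
\]
\end{enumerate}
\end{theorem}

The second theorem describes individual paths.

\begin{theorem}\label{th:as}
Almost surely,
\[
	-\infty<\liminf_{t\to\infty}\frac1t\log\inf_{x\in\T}u(t,x)
	\le\limsup_{t\to\infty}\frac1t\log\sup_{x\in\T}u(t,x)\le-\frac{\lambda^2{\rm L}_\sigma^2}{16}<0.
\]
\end{theorem}

The third concerns strong noise at a fixed time.\footnote{In \cite{KKMS} the equation for this theorem is displayed with $\frac12\partial_x^2$ in place of $\partial_x^2$. That version is covered too. If $u$ solves it, then $u(2t,x)$ solves \eqref{SHE} with noise level $\sqrt2\lambda$, and this change of variables preserves $\lambda^2t$.}

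\begin{theorem}[Large-noise regime]\label{th:lambda}
There is a constant $C$, depending only on $\sigma$ and $u_0$, such that for all $t,\lambda>0$,
\begin{equation}\label{eq:lambda}
	\P\Big\{\sup_{x\in\T}u(t,x)>\e^{-{\rm L}_\sigma^2\lambda^2t/64}\Big\}
	\le C(1+\lambda^6)\,\e^{-{\rm L}_\sigma^2\lambda^2t/64}.
\end{equation}
Hence, for each $t>0$, the left-hand side $\pi(\lambda)$ satisfies $\limsup_{\lambda\to\infty}\lambda^{-2}\log\pi(\lambda)\le-{\rm L}_\sigma^2t/64$.
\end{theorem}

The constant $1/16$ in Theorem \ref{th:as} and the non-asymptotic form of \eqref{eq:lambda} are small additions to the statements in \cite{KKMS}. The purpose of this paper, however, is the proof.

The upper bounds in \cite{KKMS} pass from the total mass to the supremum by means of an $L^1/L^\infty$ interpolation inequality for moments. That inequality requires weighted Picard iterations, estimates of increments in space and time, and chaining. It is then applied, through the Markov property, on growing blocks of time. The lower bounds follow Mueller \cite{Mueller1} and restart the equation at a sequence of stopping times. They use the strong Markov property, a comparison theorem, and a large-deviations bound for dependent Bernoulli variables. The sequel \cite{KKM} shows that the supremum and infimum have the same exponential order, and quotes \cite{KKMS} for the decay itself.

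Here the equation is never restarted. We damp the heat kernel by $\e^{-t}$, so that the usual maximal inequality for stochastic convolutions holds on the whole time axis (Lemma \ref{lem:max}). We then use that inequality twice.
\begin{itemize}
\item[(i)] Whether $\e^tu$ falls from a level $a$ to $a/3$ is controlled by the noise on the set where $\e^tu<a$. So the probabilities of reaching successive levels satisfy $q_{n+1}(t)\le\kappa\int_0^tq_n(s)\,\d s$, which gives $q_n(t)\le(\kappa t)^n/n!$ (Proposition \ref{pr:inf}).
\item[(ii)] As long as $\e^{\gamma t}u$ is bounded and its mass decays exponentially, its eighth power is integrable over all of space-time. This bounds $\sup_{t,x}\e^{\gamma t}u$ in a single step (Proposition \ref{pr:sup}).
\end{itemize}

Several ingredients are borrowed. The lower bound on the quadratic variation of the mass is from \cite{KKMS}, and fractional powers of the mass are a familiar device; see, for instance, \cite{CCKK}. Lemma \ref{lem:max} is a damped form of Salins \cite[Theorem 1.2]{Salins}, with the same proof by the factorization method of \cite{DKZ}. Related damped estimates appear in \cite{SZ}. Stopping the $L^1$ and $L^\infty$ norms together, as we do in (ii), comes from the work of Mueller \cite{Mueller2} and Salins \cite{Salins} on non-explosion. In (i), the geometric sequence of levels goes back to \cite{Mueller1}. Subtracting a stochastic convolution in order to use a deterministic maximum principle is also classical; see \cite{NP}. The recursion is in the spirit of De Giorgi's iteration, a stochastic form of which Wang \cite{Wang} used to prove strict positivity. Other proofs of positivity are reviewed in \cite{FSY}. We have not seen argument (i) elsewhere.

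We close with some notation. We write $u(t):=u(t,\cdot)$ and $L^k:=L^k(\T)$, and $\|\cdot\|_{L^\infty}$ is the supremum norm on $\T$. Throughout,
\[
	\Lambda:=\lambda\lip_\sigma\qquad\text{and}\qquad\gamma:=\frac{\lambda^2{\rm L}_\sigma^2}{16}.
\]

\section{The mild solution}

The heat kernel on $\T$ is the probability density $p_t(x)=\frac12\sum_{n\in\Z}\e^{-\pi^2n^2t+i\pi nx}$, and $P_t$ denotes convolution with $p_t$. Comparing the sum with an integral, we obtain
\begin{equation}\label{kernel}
	\|p_t\|_{L^\infty}\le\frac12+\frac1{2\sqrt{\pi t}},\qquad\text{and so}\qquad
	\int_0^\infty\e^{-t}\|p_t\|_{L^\infty}\,\d t\le1.
\end{equation}

Let $W$ be the martingale measure of $\xi$, with its usual augmented filtration. The solution of \eqref{SHE} is the predictable random field that satisfies
\begin{equation}\label{mild}
	u(t,x)=(P_tu_0)(x)+\lambda\int_{(0,t)\times\T}p_{t-s}(x-y)\,\sigma(u(s,y))\,W(\d s\,\d y)
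\end{equation}
and has moments that are bounded on bounded time intervals. By the standard theory \cite[Chapter 3]{Walsh}, it exists and is unique, and the stochastic integral in \eqref{mild} is continuous on $[0,\infty)\times\T$ and vanishes at $t=0$. Thus $u$ is continuous on $Q$, and
\begin{equation}\label{start}
	\underline u_0\le\liminf_{t\downarrow0}\min_\T u(t)\le\limsup_{t\downarrow0}\max_\T u(t)\le\|u_0\|_{L^\infty}.
\end{equation}

We say that $\partial_tw=\partial_x^2w+f+G\xi$ holds \emph{weakly} if, for every $\phi\in C_c^\infty(Q)$,
\begin{equation}\label{weak}
	-\int_Qw\,(\partial_t\phi+\partial_x^2\phi)=\int_Qf\phi+\int_Q\phi\,G\,\d W\qquad\text{a.s.}
\end{equation}
Mild solutions are weak solutions, by the stochastic Fubini theorem \cite[Theorem 2.6]{Walsh}. We also recall that stochastic integrals are \emph{local}: $\int_QG\,\d W=0$ a.s.\ on the event $\{\int_QG^2=0\}$. This is because a continuous martingale is constant as long as its quadratic variation vanishes \cite[Section IV.1]{RY}.

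For a bounded predictable random field $F$, define
\[
	Z_F(t,x):=\int_{(0,t)\times\T}\e^{-(t-s)}p_{t-s}(x-y)\,F(s,y)\,W(\d s\,\d y).
\]
This is the mild solution of $\partial_tZ=\partial_x^2Z-Z+F\xi$ with $Z(0)=0$. The next lemma is the only estimate of a stochastic convolution that we need. Its short proof is in Appendix \ref{app}.

\begin{lemma}\label{lem:max}
There is a universal constant $K$ with the following property. If $F$ is bounded and predictable and $\E\int_QF^8<\infty$, then $Z_F$ has a version that is continuous on $[0,\infty)\times\T$, and
\[
	\E\Big(\sup_Q|Z_F|^8\Big)\le K\,\E\int_QF^8.
\]
\end{lemma}

\section{Positivity via the minimum principle}

The main result of this section is a tail bound for the infimum. Let $\kappa:=2\cdot3^8K\Lambda^8$.

\begin{proposition}\label{pr:inf}
For all $t>0$ and all integers $n\ge0$,
\[
	q_n(t):=\P\Big\{\inf_{0<s\le t}\,\inf_{x\in\T}\e^su(s,x)<3^{-n}\underline u_0\Big\}\le\frac{(\kappa t)^n}{n!}.
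\]
In particular, $u>0$ everywhere on $Q$, almost surely.
\end{proposition}

The proof uses the following observation. The minimum principle involves only the set where a function is negative, so it remains valid in the presence of noise that vanishes on that set.

\begin{lemma}\label{lem:min}
Let $w$ and $f$ be continuous random fields on $Q$, and let $G$ be predictable with $\E(G^2)$ locally integrable. Suppose that $\partial_tw=\partial_x^2w+f+G\xi$ weakly, and that $\liminf_{s\downarrow0}\min_\T w(s)>0$ a.s. Then, off one null set, the following holds for every $\theta>0$. If $f\ge0$ and $G=0$ on
\[
	O:=\{(s,x)\in(0,\theta)\times\T:\ w(s,x)<0\},
\]
then $w\ge0$ on $(0,\theta]\times\T$.
\end{lemma}

\begin{proof}
Let $D_n(z)$ be the closed ball of radius $1/n$ about $z\in\R\times\T$. Let $\rho_n$ be a smooth probability density supported in $D_n(0)$, and put $w_n:=\rho_n*w$ and $f_n:=\rho_n*f$ at times greater than $1/n$. Take $\phi=\rho_n(z-\cdot)$ in \eqref{weak}. By locality, off one null set,
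\[
	(\partial_t-\partial_x^2)w_n(z)=f_n(z)
\]
for all $n$ and all rational $z$ such that $D_n(z)\subset Q$ and $G=0$ on $D_n(z)$. Fix an outcome off this null set, and suppose that $f\ge0$ and $G=0$ on $O$. Since $O$ is open and $w_n$ is smooth,
\begin{equation}\label{super}
	(\partial_t-\partial_x^2)w_n(z)\ge0\qquad\text{whenever }D_n(z)\subset O.
\end{equation}

The rest is the classical argument. Suppose that $O$ contains a point $(s_1,x_1)$. Choose $s_0\in(0,s_1)$ with $\min_\T w(s_0)>0$, and $\eta>0$ with $w(s_1,x_1)+\eta s_1<0$. Let $z_n$ minimize $w_n(s,x)+\eta s$ over $[s_0,s_1]\times\T$. Since $w_n\to w$ uniformly on this set, a subsequence of $\{z_n\}$ converges to a minimizer of $w(s,x)+\eta s$. That minimizer lies in $O$, at a time later than $s_0$. Hence, for some $n$, we have $D_n(z_n)\subset O$ and $\partial_tw_n(z_n)+\eta\le0\le\partial_x^2w_n(z_n)$. This contradicts \eqref{super}. So $O$ is empty, and continuity takes care of $s=\theta$.
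\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:inf}]
Fix $t$ and $n$. Put $v(s,x):=\e^su(s,x)$ and $a:=3^{-n}\underline u_0$, and define
\[
	F:=\lambda\e^s\sigma(u)\,\1_{\{s\le t,\ |v|<a\}},\qquad Z:=Z_F.
\]
By \eqref{cone}, $|F|\le\Lambda a$. Moreover, $\P\{F(s,y)\neq0\}\le q_n(s)$ for $s\le t$. Since $\T$ has length $2$, Lemma \ref{lem:max} and Chebyshev's inequality give
\begin{equation}\label{bad}
	\P\Big\{\sup_Q|Z|>\frac a3\Big\}\le\Big(\frac3a\Big)^8K\cdot2(\Lambda a)^8\int_0^tq_n(s)\,\d s=\kappa\int_0^tq_n(s)\,\d s.
\end{equation}

We claim that $v\ge a/3$ on $(0,t]\times\T$, a.s.\ on the event $\{\sup_Q|Z|\le a/3\}$. Consider
\[
	w:=u-\e^{-s}\Big(Z+\frac{2a}3\Big).
\]
The equations for $u$ and $Z$ show that $\partial_sw=\partial_x^2w+f+G\xi$ weakly, where
\[
	f:=2\e^{-s}\Big(Z+\frac a3\Big)\qquad\text{and}\qquad G:=\lambda\sigma(u)-\e^{-s}F.
\]
Also, $\liminf_{s\downarrow0}\min_\T w(s)\ge\underline u_0-2a/3>0$ by \eqref{start}.

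Suppose now that $\sup_Q|Z|\le a/3$, so that $f\ge0$ everywhere. Let $\theta>0$ be the smaller of $t$ and the first time at which $v$ has a zero. At any point of $(0,\theta)\times\T$ where $w<0$ we have $0<v<Z+2a/3\le a$, and therefore $G=0$. Lemma \ref{lem:min} yields $w\ge0$; that is,
\[
	v\ge Z+\frac{2a}3\ge\frac a3\qquad\text{on }(0,\theta]\times\T.
\]
In particular $v(\theta)$ has no zero, so $\theta=t$. This proves the claim.

The claim and \eqref{bad} imply that $q_{n+1}(t)\le\kappa\int_0^tq_n(s)\,\d s$. Since $q_0\le1$, the bound follows by induction. Positivity follows on letting $n\to\infty$.
\end{proof}

\section{The total mass process}

Let $M_t:=\int_\T u(t,x)\,\d x$. By Proposition \ref{pr:inf}, $M_t=\|u(t)\|_{L^1}>0$ for all $t\ge0$, a.s.

\begin{lemma}\label{lem:mass}
For every $\rho>0$, \ $\P\{\sup_{t\ge0}\e^{2\gamma t}M_t\ge\rho\}\le\sqrt{M_0/\rho}$.
\end{lemma}

\begin{proof}
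Integrating \eqref{mild} over $\T$ gives $M_t=M_0+\lambda\int_{(0,t)\times\T}\sigma(u)\,\d W$. So $M$ is a continuous martingale. By \eqref{cone} and the Cauchy--Schwarz inequality,
\[
	\frac{\d\langle M\rangle_t}{\d t}=\lambda^2\|\sigma(u(t))\|_{L^2}^2\ge\tfrac12\lambda^2{\rm L}_\sigma^2M_t^2=8\gamma M_t^2.
\]
By It\^o's formula, the drift of $\sqrt{M_t}$ is $-\frac18M_t^{-3/2}\,\d\langle M\rangle_t\le-\gamma\sqrt{M_t}\,\d t$. Hence $\e^{\gamma t}\sqrt{M_t}$ is a positive local supermartingale, and thus a supermartingale. The maximal inequality for positive supermartingales finishes the proof.
\end{proof}

\section{From the total mass to the supremum}

The next proposition contains all of our upper bounds.

\begin{proposition}\label{pr:sup}
There is a constant $C$, depending only on $\sigma$ and $u_0$, such that for all $\lambda,r>0$,
\[
	\P\Big\{\sup_{t>0}\e^{\gamma t}\|u(t)\|_{L^\infty}>r\Big\}\le C(1+\lambda^6)\,r^{-1/3}.
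\]
\end{proposition}

\begin{proof}
We may assume that $r\ge4\|u_0\|_{L^\infty}$ and $r^{1/3}\ge4(1+\gamma)$, since otherwise the right-hand side exceeds $1$ for a suitable $C$. Put $v(t,x):=\e^{\gamma t}u(t,x)$, and define
\[
	\tau:=\inf\big\{t>0:\ \|v(t)\|_{L^\infty}\ge r\ \text{ or }\ \e^{2\gamma t}M_t\ge r^{2/3}\big\},
	\qquad F:=\lambda\e^{\gamma s}\sigma(u)\,\1_{\{s\le\tau\}},
\]
where $\inf\varnothing:=\infty$. For $0<s\le\tau$ we have
\begin{equation}\label{before}
	\|v(s)\|_{L^\infty}\le r\qquad\text{and}\qquad\|v(s)\|_{L^1}\le r^{2/3}\e^{-\gamma s}.
\end{equation}
Thus $F$ is bounded, and
\[
	\int_QF^8\le\Lambda^8\int_0^\tau\|v(s)\|_{L^\infty}^7\|v(s)\|_{L^1}\,\d s\le\frac{\Lambda^8}{\gamma}\,r^{8-1/3}.
\]
By Lemmas \ref{lem:max} and \ref{lem:mass}, the event
\[
	A:=\Big\{\sup_Q|Z_F|<\frac r2\Big\}\cap\Big\{\sup_{t\ge0}\e^{2\gamma t}M_t<r^{2/3}\Big\}
\]
satisfies $\P(A^c)\le(2^8K\Lambda^8/\gamma+\sqrt{M_0})\,r^{-1/3}$. Because $\Lambda^8/\gamma=16\lambda^6\lip_\sigma^8/{\rm L}_\sigma^2$, it remains to show that $\tau=\infty$ a.s.\ on $A$.

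The field $v$ solves $\partial_tv=(\partial_x^2-1)v+(1+\gamma)v+\lambda\e^{\gamma t}\sigma(u)\xi$. We write this equation in mild form with respect to $\partial_x^2-1$.\footnote{To check the resulting identity directly, insert \eqref{mild} into its $\d s$-integral, apply the stochastic Fubini theorem, and use $(1+\gamma)\int_b^t\e^{-(t-s)}\e^{\gamma s}\,\d s=\e^{\gamma t}-\e^{-(t-b)}\e^{\gamma b}$.} By locality and continuity, almost surely, for all finite $t\in(0,\tau]$,
\[
	v(t)=\e^{-t}P_tu_0+(1+\gamma)\int_0^t\e^{-(t-s)}P_{t-s}v(s)\,\d s+Z_F(t).
\]
Since $\|P_{t-s}v(s)\|_{L^\infty}\le\|p_{t-s}\|_{L^\infty}\|v(s)\|_{L^1}$, it follows from \eqref{kernel} and \eqref{before} that, on $A$,
\[
	\|v(t)\|_{L^\infty}\le\|u_0\|_{L^\infty}+(1+\gamma)r^{2/3}+\sup_Q|Z_F|<\frac r4+\frac r4+\frac r2=r.
\]
On $A$ we also have $\tau>0$, by \eqref{start}. If $\tau$ were finite, then neither of its two defining inequalities would hold at time $\tau$, which is impossible by continuity.
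\end{proof}

\section{Proofs of Theorems \ref{th:moments}, \ref{th:as}, and \ref{th:lambda}}

\begin{proof}[Proof of Theorem \ref{th:lambda}]
Apply Proposition \ref{pr:sup} with $r=\e^{3\gamma t/4}$, and note that $\gamma/4={\rm L}_\sigma^2\lambda^2/64$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:as}]
Proposition \ref{pr:sup} shows that $\sup_{t>0}\e^{\gamma t}\|u(t)\|_{L^\infty}<\infty$ a.s. This is the upper bound.

For the lower bound, Proposition \ref{pr:inf} gives $q_n(t)\le\e^{-n}(\e\kappa t)^n/n!\le\e^{\e\kappa t-n}$. Take $n=\lceil(1+\e\kappa)t\rceil$, so that $q_n(t)\le\e^{-t}$. There is a constant $\beta>0$ such that $\e^{-t}3^{-n}\underline u_0\ge\e^{-\beta t}$ for all $t\ge1$. Therefore,
\begin{equation}\label{lower}
	\P\Big\{\inf_{0<s\le t}\,\inf_{x\in\T}u(s,x)<\e^{-\beta t}\Big\}\le\e^{-t}\qquad\text{for all }t\ge1.
\end{equation}
Apply the Borel--Cantelli lemma along the integers. Almost surely, $\inf_\T u(t)\ge\e^{-\beta\lceil t\rceil}$ for all large $t$, and so the $\liminf$ is at least $-\beta$.
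\end{proof}

\begin{proof}[Proof of Theorem \ref{th:moments}]
Define
\[
	B(t):=\big\{\e^{-\beta t}\le u(t,x)\le\e^{-\gamma t/4}\text{ for all }x\in\T\big\},
	\qquad c:=\tfrac12\min(1,\gamma/4).
\]
By \eqref{eq:lambda} and \eqref{lower}, there is $t_0\ge1$ such that
\[
	\P(B(t)^c)\le\e^{-t}+C(1+\lambda^6)\e^{-\gamma t/4}\le c\e^{-ct}\le\tfrac12\qquad\text{for all }t\ge t_0.
\]
For such $t$, both expectations in the theorem lie between $\frac12\e^{-k\beta t}$ and $\e^{-k\gamma t/4}$. So we may take $c_{1,k}:=\max(1,k\beta)$ and $c_{2,k}:=\min(1/2,k\gamma/4)$.
\end{proof}

We have not optimized the lower rate. For large $\lambda$ our $\beta$ has order $\lambda^8$, whereas the rate that appears within the proof in \cite{KKMS} has order $\lambda^4$. None of the three theorems involves this order.

\appendix
\section{The maximal inequality}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:max}]
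We use the factorization method \cite{DKZ}, as in \cite{Salins}. Extend functions on $Q$ by zero to $\R\times\T$, and let $*$ denote convolution on $\R\times\T$. Put $g_\alpha(t,x):=t^{-\alpha}\e^{-t}p_t(x)$. Since $\int_\T p_t^k\le\|p_t\|_{L^\infty}^{k-1}$, \eqref{kernel} shows that $g_\alpha\in L^k(Q)$ whenever $k\ge1$ and $\alpha k+(k-1)/2<1$. In particular,
\[
	g_{1/5}\in L^2(Q)\qquad\text{and}\qquad g_{4/5}\in L^{8/7}(Q),
\]
the relevant sums being $9/10$ and $69/70$. Define
\[
	Y(t,x):=\int_{(0,t)\times\T}g_{1/5}(t-s,x-y)\,F(s,y)\,W(\d s\,\d y).
\]
The Burkholder--Davis--Gundy inequality and Young's inequality give, for a universal constant $K_0$,
\[
	\E\int_QY^8\le K_0\,\E\int_Q\big(g_{1/5}^2*F^2\big)^4\le K_0\|g_{1/5}\|_{L^2(Q)}^8\,\E\int_QF^8.
\]
The stochastic Fubini theorem, the semigroup property, and the identity $\int_s^t(t-b)^{-4/5}(b-s)^{-1/5}\,\d b=\pi/\sin(\pi/5)$ show that, for each $(t,x)$,
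\[
	Z_F(t,x)=\frac{\sin(\pi/5)}{\pi}\,(g_{4/5}*Y)(t,x)\qquad\text{a.s.}
\]
The convolution of a function in $L^{8/7}$ with one in $L^8$ is continuous, and is bounded by the product of the two norms. So the right-hand side is a continuous version of $Z_F$, and $\sup_Q|Z_F|\le\|g_{4/5}\|_{L^{8/7}(Q)}\|Y\|_{L^8(Q)}$. Take eighth moments to conclude.
\end{proof}

\end{document}
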